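# Discontinuities of the maximum-entropy inference for any number of observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two observables, Spitkovsky and Weis showed that discontinuities of the quantum maximum-entropy inference correspond to $C^1$-crossings of the ground state energy. They also showed that discontinuities occur at all $C^2$-smooth non-analytic boundary points of the numerical range. We characterize the discontinuities for any number of observables and at every point, by a rank condition, by a level-splitting condition, and by a dimension formula. It follows that the discontinuities do not depend on the prior state, which answers a question of Weis. They form a semialgebraic set of codimension at least two, which is a union of relative interiors of faces. The statement about $C^2$-smooth non-analytic points holds in every dimension.

## 1. Introduction

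Let $H_1,\dots,H_n$ be Hermitian $d\times d$ matrices. Without loss of generality, $I,H_1,\dots,H_n$ are linearly independent. Let $\mathcal D$ be the set of density matrices, and put
$$E(\rho)=(\operatorname{tr}\rho H_1,\dots,\operatorname{tr}\rho H_n)\quad(\rho\in\mathcal D),\qquad W=E(\mathcal D).$$
Then $W\subset\mathbb R^n$ is compact and convex, with nonempty interior. For $n=2$ it is the numerical range of $H_1+iH_2$.

The *maximum-entropy inference* $\rho^*(w)$ is the unique maximizer of $-\operatorname{tr}\rho\log\rho$ on the fibre $E^{-1}(w)$. More generally, for a positive definite *prior* $\sigma\in\mathcal D$, let $\rho^*_\sigma(w)$ minimize $\operatorname{tr}\rho(\log\rho-\log\sigma)$ on that fibre.

We use the following notation.

- For $w\in W$, $F(w)$ is the face of $W$ whose relative interior $\operatorname{ri}F(w)$ contains $w$. The support projection of $\rho^*(w)$ is $p(w)$, and its rank is $r(w)$.
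- For $u\in\mathbb R^n$, the Hamiltonian $H(u)=\sum u_iH_i$ has smallest eigenvalue $\lambda(u)$ and ground space projection $P(u)$.
- For a projection $q\ne0$, we put $\mathcal D(q)=\{\rho\in\mathcal D:q\rho q=\rho\}$ and $W(q)=E(\mathcal D(q))$.
- $G(u)=W(P(u))$ is the exposed face of $W$ on which $\langle u,\cdot\rangle$ is minimal.

For projections, $q<p$ means $q\le p$ and $q\ne p$. Matrix norms are operator norms, and "analytic" means real analytic.

### Known results

Weis and Knauf [WK] discovered that $\rho^*$ can be discontinuous.

**Two observables.** Here the discontinuities are understood. Let $z$ be an extreme point with inner normal $(\cos\theta,\sin\theta)$. Consider the analytic eigenvalue branches of $H(\cos\varphi,\sin\varphi)$ whose eigenvectors have expected values $z$ at $\varphi=\theta$. Then $\rho^*$ is continuous at $z$ if and only if these branches are identical.

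Weis [W2] deduced this from work of Leake, Lins and Spitkovsky [LLS], and he proved independence of the prior for $n=2$. Spitkovsky and Weis gave a direct proof [SW, Thm. 5.3]. They also showed that $\partial W$ is not $C^2$ at non-exposed points, and that every $C^2$-smooth non-analytic boundary point is a discontinuity.

**More observables.** Continuity at $z$ is equivalent to openness of $E:\mathcal D\to W$ at the state $\rho^*(z)$ [W1, Thm. 4.9]. Here *open at $\rho$* means that neighbourhoods of $\rho$ are mapped to neighbourhoods of $E(\rho)$ in $W$. Apart from such topological reformulations, the results I know of are one-sided or concern special cases.

- Rodman, Spitkovsky, Szkoła and Weis [RSSW] proved continuity at simplicial points. They showed that lower semicontinuity of $w\mapsto F(w)$ is necessary.
- Chen et al. [C+] gave a necessary condition and a sufficient condition. On the basis of examples, they proposed that discontinuities correspond to level crossings that the expected values do not detect.
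- Weis [W3] proved openness when $I$ and the observables span a $*$-subalgebra.

Whether continuity depends on the prior was asked in [W1, Rem. 5.9]. The case of more than two observables is stated as an open problem in [W2, §1].

### New results

For $z\in W$ and $\varepsilon>0$, define the semialgebraic set
$$\Sigma_\varepsilon=\{u\in\mathbb R^n:\|P(u)-p(z)\|<\varepsilon\}.$$

**Theorem 1.** *Let $n$ and $d$ be arbitrary, and let $z\in W$. Then $\dim\Sigma_\varepsilon+\dim F(z)\le n$ for all small $\varepsilon>0$. The following are equivalent.*

- **(i)** *$\rho^*$ is continuous at $z$.*
- **(ii)** *$r(w)\ge r(z)$ for all $w\in W$ near $z$.*
- **(iii)** *$E:\mathcal D\to W$ is open at every point of $E^{-1}(z)$.*
- **(iv)** *There is no analytic path $u(\tau)$, $|\tau|<1$, for which $q=\lim_{\tau\downarrow0}P(u(\tau))$ satisfies $q<p(z)$ and $z\in W(q)$.*
- **(v)** *$\dim\Sigma_\varepsilon+\dim F(z)=n$ for all small $\varepsilon>0$.*

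Condition (iv) is a precise form of the proposal in [C+]. To interpret (v), put $p=p(z)$. The number $n-\dim F(z)$ is the dimension of $\{v:pH(v)p\in\mathbb Rp\}$. So (v) says that the degeneracy persists on a family of Hamiltonians of the dimension predicted by first-order perturbation theory.

**Corollary 2.** *Let $\Delta$ be the set of discontinuities of $\rho^*$.*

- **(a)** *For every prior $\sigma$, the set of discontinuities of $\rho^*_\sigma$ equals $\Delta$.*
- **(b)** *If $z\in\Delta$, then $\operatorname{ri}F(z)\subset\Delta$.*
- **(c)** *$\Delta$ is semialgebraic and $\dim\Delta\le n-2$. Equality occurs for every $n\ge2$.*
- **(d)** *$\Delta=\emptyset$ if and only if $\{p(w):w\in W\}$ is closed.*

On exposed faces, the criterion becomes a statement about crossings. Let $u(\tau)$ be an analytic path. By Rellich's theorem [Ka, Ch. II], the eigenvalues of $H(u(\tau))$ form analytic branches. We say that the path has a *$C^1$-crossing* if the branches with value $\lambda(u(0))$ at $\tau=0$ all have the same derivative there, but are not all identical.

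**Theorem 3.** *Let $z\in\operatorname{ri}G(u_0)$. Then $\rho^*$ is discontinuous at $z$ if and only if there is $v\in\mathbb R^n$ such that every analytic path with $u(0)=u_0$ and $u'(0)=v$ has a $C^1$-crossing. If $G(u_0)=\{z\}$, this holds if and only if some line $u_0+\tau v$ has a $C^1$-crossing.*

**Theorem 4.** *Suppose that $W$ has a unique supporting hyperplane at $z\in\partial W$.*

- **(a)** *If $F(z)$ is not exposed, then $\partial W$ is not $C^2$ in any neighbourhood of $z$.*
- **(b)** *If $F(z)$ is exposed and $\rho^*$ is continuous at $z$, then $\partial W$ is analytic near $z$.*

*In particular, $\rho^*$ is discontinuous at every point at which $\partial W$ is locally $C^2$ but not analytic.*

Section 8 recovers the planar theorem. It also shows that its literal extension to $n\ge3$ is false: a $C^1$-crossing along a line need not produce a discontinuity, and lines do not suffice in (iv).

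The main step is the implication (v)$\Rightarrow$(iv). We cut $W$ into slices transverse to $F(z)$ and continue the degeneracy analytically through a connected set of Hamiltonians. Convexity prevents further levels from reaching the ground level along the way.

## 2. Preliminaries

We use standard facts on convex sets [Ro] and on the dimension of semialgebraic sets [BCR, §2.8], with $\dim\emptyset=-1$.

**Faces.** The nonempty faces of $\mathcal D$ are the sets $\mathcal D(q)$. Hence $E^{-1}(F(w))=\mathcal D(q)$ for some $q$. Since $\operatorname{ri}F(w)=E(\operatorname{ri}\mathcal D(q))$, the relative interior of the fibre $E^{-1}(w)$ consists of its states with support $q$. Both $\rho^*(w)$ and $\rho^*_\sigma(w)$ lie in this relative interior [W1, Lemma 5.8]. So both have support $p(w)$, and
$$E^{-1}(F(w))=\mathcal D(p(w)),\qquad E^{-1}(G(u))=\mathcal D(P(u)).$$
This gives three facts.

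- **(F1)** If $w'\in F(w)$, then $p(w')\le p(w)$, with equality for $w'\in\operatorname{ri}F(w)$.
- **(F2)** If $w\in G(u)$, then $p(w)\le P(u)$, with equality for $w\in\operatorname{ri}G(u)$.
- **(F3)** If $W(q)\subset F(w)$, then $q\le p(w)$. This applies in particular when $w\in\operatorname{ri}W(q)$.

**Limits.** The set of projections is compact. Projections at distance less than $1$ have equal rank. If $q_j\to q$, then $q_j=U_jqU_j^*$ for large $j$, with unitaries $U_j\to I$. Hence $\mathcal D(q_j)\to\mathcal D(q)$ and $W(q_j)\to W(q)$ in the Hausdorff metric. If $u_j\to u$ and $P(u_j)\to q$, then $q\le P(u)$.

Let $\mathcal G$ be the closure of $\{P(u):u\in\mathbb R^n\}$. Apply the Nash curve selection lemma [BCR, Prop. 8.1.13] to the bounded semialgebraic set $\{(u,P(u)):|u|\le1\}$. It shows that every $q\in\mathcal G$ equals $\lim_{\tau\downarrow0}P(u(\tau))$ for some analytic path. Therefore (iv) is equivalent to:

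- **(iv′)** There is no $q\in\mathcal G$ with $q<p(z)$ and $z\in W(q)$.

**Asplund's theorem** [As]. A point of $W$ lying in a face of dimension at most $l$ is a limit of points lying in exposed faces of dimension at most $l$. Here $W=G(0)$ counts as exposed.

## 3. Limits of faces

The arguments of this section are in the spirit of Papadopoulou's theory of stable convex sets [Pa].

**Lemma 5.** *Let $w_j\to w$ in $W$ and $p(w_j)\to q$. If $w\notin\operatorname{ri}W(q)$, then for large $j$ there are points $w_j'$ in the relative boundary of $F(w_j)$ with $w_j'\to w$.*

*Proof.* We have $F(w_j)=W(p(w_j))\to W(q)$, so $w\in W(q)$. Choose $g\in\operatorname{ri}W(q)$ and $g_j\in F(w_j)$ with $g_j\to g$. Note that $g\ne w$.

Let $w_j'$ be the last point of $F(w_j)$ on the ray from $g_j$ through $w_j$. Every limit point of $(w_j')$ lies in $W(q)$ and has the form $w+s(w-g)$ with $s\ge0$. If $s>0$, then $w\in\operatorname{ri}W(q)$. Hence $s=0$. ∎

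**Lemma 6.** *Let $w\in W$.*

- **(a)** *If $w_j\to w$ in $W$, then along a subsequence there are $w_j'\in F(w_j)$ such that $w_j'\to w$ and $p(w_j')\to q\le p(w)$.*
- **(b)** *There is $q\in\mathcal G$ with $q\le p(w)$ and $w\in W(q)$.*

*Proof.* (a) Pass to a subsequence with $p(w_j)\to q$. If $w\in\operatorname{ri}W(q)$, we are done by (F3). Otherwise replace $w_j$ by the points from Lemma 5 and repeat. Each repetition lowers $\dim F(w_j)$, so the process stops.

(b) Let $l$ be the least integer such that $w$ is a limit of points $w_j$ with $\dim F(w_j)\le l$. By Asplund's theorem we may take $w_j\in G(u_j)$ with $\dim G(u_j)\le l$. After moving $w_j$ slightly, we have $w_j\in\operatorname{ri}G(u_j)$. Along a subsequence, $p(w_j)=P(u_j)\to q\in\mathcal G$. Lemma 5 and the minimality of $l$ give $w\in\operatorname{ri}W(q)$. Now apply (F3). ∎

## 4. Slices transverse to a face

Fix $z\in W$. Replacing $H_i$ by $H_i-z_iI$, we assume $z=0$. Put
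$$F=F(0),\quad p=p(0),\quad m=r(0),\quad T=\operatorname{span}F,\quad N=T^\perp .$$
Let $\pi_T$ and $\pi_N$ be the orthogonal projections onto $T$ and $N$. We write vectors as $u=a+b$ with $a\in T$ and $b\in N$. Since $F$ is a face, $W\cap T=F$. Since $F=W(p)$ contains $0$,
$$N=\{v:pH(v)p=0\}=\{v:pH(v)p\in\mathbb Rp\}.\tag{1}$$

Choose $\eta>0$ such that the ball $B=\{t\in T:|t|\le\eta\}$ satisfies $2B\subset F$. By convexity and Hausdorff continuity, there is $\varepsilon_0\in(0,1)$ such that
$$B\subset\pi_TW(q)\quad\text{whenever } q\ge q' \text{ for some projection } q' \text{ with }\|q'-p\|\le\varepsilon_0.\tag{2}$$
The cases $T=0$ and $N=0$ are allowed throughout.

For $t\in\pi_TW$ and $b\in N$, define
$$W_t=\{w\in W:\pi_Tw=t\},\qquad \phi_b(t)=\min_{w\in W_t}\langle b,w\rangle .$$
Let $M(b,t)\subset W_t$ be the set of minimizers. The function $\phi_b$ is convex. For fixed $t$ and $\delta$, the condition $M(b,t)\subset\{|w|<\delta\}$ is open in $b$, by compactness.

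Minimizing $\langle a+b,\cdot\rangle$ slice by slice shows that $G(a+b)$ meets $W_t$ if and only if $t$ minimizes $\phi_b+\langle a,\cdot\rangle$. In that case
$$G(a+b)\cap W_t=M(b,t),\qquad \phi_b(t)=\lambda(a+b)-\langle a,t\rangle.\tag{3}$$

**Lemma 7.**

- **(a)** *For every $b\in N$ there is $a\in T$ such that $G(a+b)$ meets $W_0$.*
- **(b)** *If $a+b\in\Sigma_{\varepsilon_0}$ and $G(a'+b)$ meets some $W_t$ with $|t|<\eta$, then $a'=a$.*
- **(c)** *$\pi_N$ is injective on $\Sigma_{\varepsilon_0}$. Its inverse $\hat u:\pi_N\Sigma_{\varepsilon_0}\to\Sigma_{\varepsilon_0}$ is Lipschitz.*

*Proof.* (a) Take $-a$ to be a subgradient of $\phi_b$ at $0$, which is an interior point of $\pi_TW$ in $T$.

(b) By (2) and (3), $\phi_b$ is affine on $B$ with gradient $-a$. The vector $-a'$ is a subgradient at an interior point of $B$. Hence $a'=a$.

(c) Injectivity follows from (b). Let $a+b$ and $a'+b'$ lie in $\Sigma_{\varepsilon_0}$. On $B$, the function $\phi_b-\phi_{b'}$ is affine with gradient $a'-a$. Its absolute value is at most $|b-b'|\max_W|w|$. So $\eta|a-a'|\le|b-b'|\max_W|w|$. ∎

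Injective semialgebraic maps preserve dimension. Thus, for $\varepsilon\le\varepsilon_0$,
$$\dim\Sigma_\varepsilon\le\dim N=n-\dim F,$$
which is the first assertion of Theorem 1. Moreover, (v) is equivalent to:

- **(v′)** For every $\varepsilon\in(0,\varepsilon_0]$, the set $\pi_N\Sigma_\varepsilon$ has an interior point in $N$.

The next lemma excludes additional ground states.

**Lemma 8.** *For each $\varepsilon>0$ there is $\delta\in(0,\eta)$ with the following property. Let $q$ be a projection with $\operatorname{rank}q\ge m$ and $B\subset\pi_TW(q)$. If $W(q)\cap W_t\subset\{|w|<\delta\}$ for some $|t|<\delta$, then $\|q-p\|<\varepsilon$.*

*Proof.* Otherwise there are counterexamples $q_j,t_j$ for a sequence $\delta_j\to0$. We may assume $q_j\to q$. Then $q\ne p$ and $\operatorname{rank}q\ge m$.

Let $w\in W(q)$, and choose $w_j\in W(q_j)$ with $w_j\to w$. Fix $\theta\in(0,1)$ so small that
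$$(t_j-\theta\pi_Tw_j)/(1-\theta)\in B$$
for large $j$. This point equals $\pi_Tw_j'$ for some $w_j'\in W(q_j)$. Then $\theta w_j+(1-\theta)w_j'$ lies in $W(q_j)\cap W_{t_j}$, so it tends to $0$.

Hence $\theta w+(1-\theta)w'=0$ for some $w'\in W$. Since $F$ is a face containing $0$, we get $w\in F$. Thus $W(q)\subset F$, and $q\le p$ by (F3). Comparing ranks gives $q=p$, a contradiction. ∎

We also need the standard fact that an extreme point has arbitrarily small caps.

**Lemma 9.** *For each $\delta>0$ there are $c\in N$ and $\kappa>0$ such that $|\pi_Nw|<\delta/2$ for all $w$ in*
$$C=\{w\in W:\langle c,w\rangle\le\kappa\}.$$
*The set $C$ is a neighbourhood of $F$ in $W$.*

*Proof.* Since $W\cap T=F$ is a face, $0$ is an extreme point of $\pi_NW$. So $0$ is not in the convex hull of the compact set $\{y\in\pi_NW:|y|\ge\delta/2\}$. Separate $0$ strictly from this hull, or take $c=0$ if the hull is empty. The last assertion holds because $\langle c,\cdot\rangle$ vanishes on $F$. ∎

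The last lemma is the usual effective Hamiltonian reduction of degenerate perturbation theory.

**Lemma 10.** *Let $u_1=a_1+b_1\in\Sigma_{\varepsilon_0}$. On a neighbourhood of $b_1$ in $N$ there are a $T$-valued analytic map $\alpha$, with $\alpha(b_1)=a_1$, and a matrix-valued analytic map $R$, such that for $a+b$ near $u_1$,*
$$\operatorname{rank}P(a+b)=m\iff a=\alpha(b)\ \text{ and }\ R(b)=0.$$
*Where these conditions hold, $P$ agrees with an analytic function $Q$ defined near $u_1$. If $P(u_1)=p$, then $D\alpha(b_1)=0$.*

*Proof.* Put $q=P(u_1)$, which has rank $m$. Near $u_1$, the spectral projection $Q(u)$ for the lowest $m$ eigenvalues of $H(u)$ is analytic. Define
$$\mu(u)=\tfrac1m\operatorname{tr}\bigl(Q(u)H(u)\bigr),\qquad \Phi(u)=q\,Q(u)\bigl(H(u)-\mu(u)I\bigr)Q(u)\,q .$$
For $u$ near $u_1$, the matrices $Q(u)q$ and $Q(u)$ have the same range. So $\Phi(u)=0$ if and only if the lowest $m$ eigenvalues coincide, that is, if and only if $\operatorname{rank}P(u)=m$.

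Since $(H(u_1)-\mu(u_1)I)q=0$, the terms containing $DQ$ drop out when we differentiate at $u_1$:
$$D\Phi(u_1)v=qH(v)q-\tfrac1m\operatorname{tr}\bigl(qH(v)\bigr)\,q .$$
Suppose this vanishes for some $v\in T$. Then $\langle v,\cdot\rangle$ is constant on $W(q)$, hence on $B$ by (2), and so $v=0$.

Thus $D\Phi(u_1)|_T$ has a linear left inverse $L$ with values in $T$. By the analytic implicit function theorem, the equation $L\Phi(a+b)=0$ has a unique local solution $a=\alpha(b)$. Put $R(b)=\Phi(\alpha(b)+b)$.

If $q=p$, then $D\Phi(u_1)$ vanishes on $N$ by (1). Hence $D\alpha(b_1)=0$. ∎

## 5. Proof of Theorem 1

We keep the normalization of Section 4. We prove
$$\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(i)}\qquad\text{and}\qquad\text{(ii)}\Rightarrow\text{(v′)}\Rightarrow\text{(iv′)}\Rightarrow\text{(ii)}.$$

First we record two consequences of (ii):
$$w_j\to0\ \text{ and }\ p(w_j)\to q\quad\Longrightarrow\quad q\ge p,\tag{4}$$
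$$B\subset\pi_TF(w)\quad\text{for all } w\in W\text{ near }0.\tag{5}$$
For (4), Lemma 6(a) gives $w_j'\in F(w_j)$ with $w_j'\to0$ and $p(w_j')\to q'\le p$. By (ii), $q'=p$. By (F1), $q'\le q$.

In the situation of (4) we have $p(w_j)=U_jqU_j^*\ge U_jpU_j^*$ with $U_j\to I$. So (5) follows from (2) and compactness.

### (i) ⇒ (ii)

The rank of a matrix is lower semicontinuous.

### (ii) ⇒ (iii)

Let $E(\rho)=0$ and $w_j\to0$ in $W$. It suffices to find, along a subsequence, states $\rho_j\to\rho$ with $E(\rho_j)=w_j$. Put $t_j=\pi_Tw_j$.

Suppose first that each $w_j$ is an extreme point of $W_{t_j}$. Since $w_j\in\operatorname{ri}F(w_j)$, this forces
$$F(w_j)\cap W_{t_j}=\{w_j\}.$$
Pass to a subsequence with $p(w_j)\to q$. By (4), $\rho\in\mathcal D(p)\subset\mathcal D(q)$. So there are $\omega_j\in\mathcal D(p(w_j))$ with $\omega_j\to\rho$.

Both $t_j$ and $\pi_TE(\omega_j)$ tend to $0$. Choose $\theta_j\in(0,1)$ tending to $0$ so slowly that, for large $j$,
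$$\theta_j^{-1}\bigl(t_j-(1-\theta_j)\pi_TE(\omega_j)\bigr)\in B .$$
By (5), this point equals $\pi_TE(\omega_j')$ for some $\omega_j'\in\mathcal D(p(w_j))$. The states $\rho_j=(1-\theta_j)\omega_j+\theta_j\omega_j'$ tend to $\rho$. They satisfy $E(\rho_j)\in F(w_j)\cap W_{t_j}$, so $E(\rho_j)=w_j$.

In general, write $w_j=\sum_{i=0}^n\beta_{ij}e_{ij}$ as a convex combination of extreme points of $W_{t_j}$. Along a subsequence, $\beta_{ij}\to\beta_i$ and $e_{ij}\to e_i\in W_0$. If $\beta_i>0$, then $e_i\in F\cap W_0=\{0\}$. For these $i$, lift $e_{ij}$ to states tending to $\rho$, as above. For the other $i$, lift $e_{ij}$ arbitrarily. The corresponding convex combinations are the required states.

### (iii) ⇒ (i)

This is contained in [W1, Thm. 4.9]. We recall the argument. Given $w_j\to0$, choose $\rho_j\to\rho^*(0)$ with $E(\rho_j)=w_j$. Every limit point of $\rho^*(w_j)$ then lies in $E^{-1}(0)$ and has entropy at least that of $\rho^*(0)$. So it equals $\rho^*(0)$.

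### (ii) ⇒ (v′)

Fix $\varepsilon\in(0,\varepsilon_0]$. Take $\delta$ from Lemma 8. Decrease it so that $r(w)\ge m$ and $B\subset\pi_TF(w)$ whenever $|w|<\delta$. We claim that
$$\bigl\{b\in N:M(b,0)\subset\{|w|<\delta\}\bigr\}\subset\pi_N\Sigma_\varepsilon.\tag{6}$$

Given $b$ in the left-hand set, choose $a$ by Lemma 7(a), and choose $w\in M(b,0)=G(a+b)\cap W_0$. Then $P(a+b)\ge p(w)$ by (F2). So Lemma 8 applies to $q=P(a+b)$ and $t=0$, and it gives $a+b\in\Sigma_\varepsilon$. This proves (6).

The left-hand set in (6) is open. It contains the vector $c$ from Lemma 9, because $\langle c,w\rangle\le0$ on $M(c,0)$. This proves (v′).

### (v′) ⇒ (iv′)

Suppose that $P(u_j)\to q<p$ with $0\in W(q)$. Take $\delta$ from Lemma 8 for $\varepsilon=\varepsilon_0$. Then take $c,\kappa,C$ from Lemma 9.

We have $G(u_j)\to W(q)\subset F$. So we can fix one term $u'=a'+b'$ of the sequence, and a point $t\in T$ with $|t|<\delta/2$, such that
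$$\operatorname{rank}P(u')<m,\qquad G(u')\subset C,\qquad G(u')\cap W_t\ne\emptyset.\tag{7}$$
Consider the open set
$$\Omega=\bigl\{b\in N:M(b,t)\subset\{|w|<\delta\}\bigr\}.$$

*Step 1: if $M(b,t)\subset C$, then the segment $[b,c]$ lies in $\Omega$.*

All points of $C\cap W_t$ have norm less than $\delta$, so $b\in\Omega$. Let $b_s=(1-s)b+sc$ with $0<s\le1$. For $w\in M(b_s,t)$ and $w_0\in M(b,t)$ we have
$$\langle b_s,w-w_0\rangle\le0\le\langle b,w-w_0\rangle .$$
Hence $\langle c,w\rangle\le\langle c,w_0\rangle\le\kappa$. Thus $M(b_s,t)\subset C$, and $b_s\in\Omega$. This proves Step 1.

By (3) and (7), Step 1 applies to $b'$. Let $\Omega_0$ be the component of $\Omega$ containing $[b',c]$. For small $\varepsilon$ and every $u\in\Sigma_\varepsilon$, the face $G(u)$ lies in $C$, and it meets $W_t$ by (2). So Step 1 also gives $\pi_N\Sigma_\varepsilon\subset\Omega_0$. By (v′), the set
$$S=\Omega_0\cap\pi_N\Sigma_{\varepsilon_0}$$
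therefore has nonempty interior.

*Step 2: $S$ is closed in $\Omega_0$.*

Let $b_j\in S$ tend to $b\in\Omega_0$. By Lemma 7(c), $\hat u(b_j)$ converges to some $u$ with $\pi_Nu=b$. Any limit point $q'$ of $P(\hat u(b_j))$ satisfies $q'\le P(u)$ and $\|q'-p\|\le\varepsilon_0$. Hence $\operatorname{rank}P(u)\ge m$, and $B\subset\pi_TG(u)$ by (2). By (3),
$$G(u)\cap W_t=M(b,t)\subset\{|w|<\delta\}.$$
Lemma 8 gives $u\in\Sigma_{\varepsilon_0}$. So $b\in S$.

*Step 3: $S=\Omega_0$.*

Let $b_1\in S$, and apply Lemma 10 at $\hat u(b_1)$. On a small ball around $b_1$, the set $S$ coincides with the zero set of $R$. Indeed, if $b\in S$, then $\hat u(b)$ is near $\hat u(b_1)$, so $R(b)=0$. Conversely, if $R(b)=0$, then $P(\alpha(b)+b)=Q(\alpha(b)+b)$ is near $P(\hat u(b_1))$, so $\alpha(b)+b\in\Sigma_{\varepsilon_0}$.

Now let $b_1\in\Omega_0$ be a limit of interior points of $S$. By Step 2, $b_1\in S$. The analytic map $R$ vanishes on a nonempty open subset of the ball, hence on the whole ball. So the interior of $S$ is closed in $\Omega_0$. It is nonempty and $\Omega_0$ is connected, so $S=\Omega_0$.

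In particular $b'\in S$. Lemma 7(b) and (7) give $u'=\hat u(b')\in\Sigma_{\varepsilon_0}$. Then $\operatorname{rank}P(u')=m$, which contradicts (7).

### (iv′) ⇒ (ii)

Suppose that $w_j\to0$ and $r(w_j)<m$. By Lemma 6(a) and (F1), we may assume $p(w_j)\to q<p$. Lemma 6(b) gives $q_j\in\mathcal G$ with $q_j\le p(w_j)$ and $w_j\in W(q_j)$. A limit point $q'\in\mathcal G$ of $(q_j)$ satisfies $q'\le q<p$ and $0\in W(q')$. So (iv′) fails.

This completes the proof of Theorem 1. ∎

## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.**

(a) The state $\rho^*_\sigma(w)$ has rank $r(w)$. So continuity of $\rho^*_\sigma$ at $z$ implies (ii). Conversely, the proof of (iii)$\Rightarrow$(i) applies to any continuous objective function with a unique optimizer on each fibre.

(b) By (F1), condition (v) depends only on the face $F(z)$.

(c) The number $r(w)$ is the largest rank of a state in $E^{-1}(w)$, so $r$ is a semialgebraic function. By (ii), $\Delta$ is semialgebraic.

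We have $r=d$ on the interior of $W$. So for $l<d$, the set $Y_l=\{w:r(w)=l\}$ lies in $\partial W$ and has dimension at most $n-1$. By (ii),
$$\Delta\subset\bigcup_{l<d}\bigl(\overline{Y_l}\setminus Y_l\bigr).$$
Every nonempty semialgebraic set $Y$ satisfies $\dim(\overline Y\setminus Y)<\dim Y$. Hence $\dim\Delta\le n-2$. Example 3 below attains this bound.

(d) Suppose that $\{p(w):w\in W\}$ is closed. By (F2) it contains $\mathcal G$. If $q=p(w)$ and $z\in W(q)=F(w)$, then $p(z)\le q$. So (iv′) holds at every $z$.

The converse is elementary (compare the closure conditions in [W4, §6.6]). If $\rho^*$ is continuous, then its image is compact. The image contains each state $p(w)/r(w)$, since this state maximizes the entropy on $E^{-1}(F(w))$. So if $p(w_j)\to q$, then $q/\operatorname{tr}q=\rho^*(w)$ for some $w$, and $q=p(w)$. ∎

**Proof of Theorem 3.** Normalize $z=0$. Then $F=G(u_0)$, $p=P(u_0)$, $u_0\in N$ and $M(u_0,0)=\{0\}$. Apply Lemma 10 at $u_0$. We claim that
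$$\rho^*\text{ is continuous at }0\iff R\equiv0\text{ near }u_0.\tag{8}$$

If $R\equiv0$, then $P(\alpha(b)+b)\to p$ as $b\to u_0$, so (v′) holds. Conversely, suppose $\rho^*$ is continuous at $0$. By (6), the set $\pi_N\Sigma_{\varepsilon_0}$ contains a neighbourhood of $u_0$ in $N$. Since $\hat u$ is continuous and $\hat u(u_0)=u_0$, Lemma 10 gives $R\equiv0$ near $u_0$. This proves (8).

Consider an analytic path with $u(0)=u_0$ and $u'(0)=v$. The derivatives at $0$ of the $m$ branches starting at $\lambda(u_0)$ are the eigenvalues of $pH(v)p$ on the range of $p$ [Ka, Ch. II]. By (1), they coincide if and only if $v\in N$. The branches are identical if and only if $\operatorname{rank}P(u(\tau))=m$ for all small $\tau$.

Suppose $R\equiv0$. A path with $v\notin N$ has no $C^1$-crossing. For $v\in N$, the path $u_0+\tau v+\alpha(u_0+\tau v)$ has initial velocity $v$ and keeps the rank equal to $m$. So it has no $C^1$-crossing.

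Suppose $R\not\equiv0$. Let $R_l$ be the lowest nonzero homogeneous term of its Taylor series at $u_0$, and choose $v\in N$ with $R_l(v)\ne0$. Every analytic path with $u(0)=u_0$ and $u'(0)=v$ satisfies
$$R(\pi_Nu(\tau))=\tau^lR_l(v)+O(\tau^{l+1})\ne0$$
for small $\tau\ne0$. So every such path has a $C^1$-crossing.

If $F$ is a point, then $T=0$ and $\alpha=0$. The paths constructed in the case $R\equiv0$ are then lines, which gives the last assertion. ∎

## 7. Proof of Theorem 4

Normalize $z=0$, and let $u_0$ be the inner unit normal at $0$. Near $0$, the boundary $\partial W$ is the graph $\{x+f(x)u_0:x\in u_0^\perp\}$ of a convex function $f\ge0$ with $f(0)=0$.

**(a)** Since $F\ne G(u_0)$, the point $0$ lies in the relative boundary of $G(u_0)$. So there are $v\perp u_0$ and $g\in G(u_0)$ such that $\langle v,\cdot\rangle\ge0$ on $G(u_0)$ and $\langle v,g\rangle=1$.

For small $\tau\ge0$, the function $\lambda(u_0+\tau v)$ agrees with an analytic branch. It vanishes at $0$, and its right derivative there is $\min_{G(u_0)}\langle v,\cdot\rangle=0$. Hence $\lambda(u_0+\tau v)\ge-K\tau^2$ for some $K>0$ and all small $\tau\ge0$.

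Evaluate $\langle u_0+\tau v,\cdot\rangle$ at the point $-sg+f(-sg)u_0\in W$, with $\tau=s/(2K)$. For small $s>0$ this gives
$$f(-sg)\ge\tau s-K\tau^2=\frac{s^2}{4K}.$$
On the other hand $f(sg)=0$, because $sg\in G(u_0)$. So $f$ is not $C^2$ in any neighbourhood of $0$.

**(b)** Now $F=G(u_0)$, and $R\equiv0$ by (8). So $\hat u(b)=\alpha(b)+b$ and $h(b)=\lambda(\hat u(b))$ are defined and analytic for $b\in N$ near $u_0$. By (2) and (3),
$$\phi_b(t)=h(b)-\langle\alpha(b),t\rangle\qquad(t\in B).$$
If $w\in M(b,t)$, then $\phi_{b'}(t)\le\langle b',w\rangle$ for all $b'\in N$, with equality at $b'=b$. Hence $\pi_Nw=\nabla_b\phi_b(t)$. So the analytic map
$$\Psi(t,b)=t+\nabla_b\phi_b(t)$$
takes its values in $M(b,t)\subset G(\hat u(b))\subset\partial W$, and $\Psi(0,u_0)=0$.

We claim that the Hessian of $h$ at $u_0$ is negative definite on $N_0=N\cap u_0^\perp$. Let $0\ne v\in N_0$, and put $A=H(u_0)$ and $V=H(v)$. Then $A\ge0$, the kernel of $A$ is the range of $p$, and $pVp=0$. Expand
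$$u(\tau):=\hat u(u_0+\tau v)=u_0+\tau v+\tau^2a_2+\cdots,$$
$$h(u_0+\tau v)=h_1\tau+h_2\tau^2+\cdots,$$
$$X(\tau):=Q(u(\tau))\,p=p+\tau X_1+\tau^2X_2+\cdots .$$
Comparing coefficients in $H(u(\tau))X(\tau)=h(u_0+\tau v)X(\tau)$ gives
$$AX_1+Vp=h_1p,\qquad AX_2+VX_1+H(a_2)p=h_2p+h_1X_1 .$$
Multiplying the first equation by $p$ on the left gives $h_1=0$, and so $Vp=-AX_1$. Multiply the second equation by $\rho=\rho^*(0)$ and take the trace. Since $\rho A=0$ and $E(\rho)=0$, we obtain
$$h_2=-\operatorname{tr}(\rho X_1^*AX_1)\le0 .$$
Suppose $h_2=0$. Since $\rho$ has support $p$, we get $AX_1p=0$, and hence $Vp=0$. Then $A+\tau V\ge0$ for small $\tau$. So $u_0+\tau v$ is an inner normal at $0$, contrary to uniqueness. This proves the claim.

Compose $(t,v)\mapsto\Psi(t,u_0+v)$ with the orthogonal projection onto $u_0^\perp=T\oplus N_0$. This gives an analytic map from a neighbourhood of $0$ in $T\oplus N_0$ to $T\oplus N_0$. Its derivative at $0$ is block triangular. The diagonal blocks are the identity of $T$ and the Hessian of $h$ on $N_0$.

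So this map has a local analytic inverse $x\mapsto(t(x),v(x))$. Therefore
$$f(x)=\langle u_0,\Psi(t(x),u_0+v(x))\rangle$$
is analytic near $0$.

Finally, the supporting hyperplane is unique wherever $\partial W$ is locally $C^2$. So the last assertion of the theorem follows from (a) and (b). ∎

## 8. The planar case and three examples

**The planar theorem.** Let $n=2$, and put $u(\varphi)=(\cos\varphi,\sin\varphi)$. Every extreme point $z$ is a one-sided limit of the faces $G(u(\varphi))$, say as $\varphi\downarrow\theta$. By [SW, Lemma 5.1], the range of $p(z)$ is spanned by the analytic eigenvectors with expected values $z$ at $\theta$.

If their eigenvalue branches are identical, then $P(u(\varphi))\to p(z)$ as $\varphi\downarrow\theta$. So $\Sigma_\varepsilon$ contains an open sector, and (v) holds. Otherwise the limit is a projection $q<p(z)$, and (iv) fails. Thus Theorem 1 contains [SW, Thm. 5.3].

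In the examples, $\sigma_x$ and $\sigma_z$ are the Pauli matrices.

**Example 1: a $C^1$-crossing without a discontinuity.** Let
$$H_1=\sigma_z\oplus(-1),\qquad H_2=\sigma_x\oplus0 .$$
Then $W$ is the unit disc. On its boundary $r=1$, except that $r=2$ at $y_0=(-1,0)$. This is the discontinuity found in [WK]. It corresponds to the $C^1$-crossing of the levels $-\sqrt{1+\tau^2}$ and $-1$ of $H_1+\tau H_2$.

Now add $H_3=0_2\oplus1$. The line $(1,\tau,0)$ still has this crossing, and $G(1,0,0)$ is a segment. However, the ground level stays doubly degenerate on the surface $u_3=u_1-\sqrt{u_1^2+u_2^2}$ near $(1,0,0)$. So (v) holds on the open segment. At its endpoints $r=1$, so (ii) holds there. Hence $\rho^*$ is continuous at every point of $G(1,0,0)$.

**Example 2: curved paths are needed in (iv).** On $\mathbb C\oplus\mathbb C^2\oplus\mathbb C^2$, let
$$H_1=(-1)\oplus\sigma_z\oplus\sigma_z,\qquad H_2=0\oplus\sqrt3\,\sigma_x\oplus2\sigma_x,\qquad H_3=(-1)\oplus0_2\oplus I_2 .$$
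The lowest eigenvalues of the three blocks of $H(u)$ are
$$-u_1-u_3,\qquad-\sqrt{u_1^2+3u_2^2},\qquad u_3-\sqrt{u_1^2+4u_2^2}.$$
Write $p=P(1,0,0)=p_1+p_2+p_3$, with one rank-one projection in each block. Then $F=W(p)=\{(-1,0,t):|t|\le1\}$. Its endpoints are $W(p_1)$ and $W(p_3)$, and its midpoint is $W(p_2)$.

Along the parabola $(1,\tau,\tau^2)$, the three levels are $-1-\tau^2$, $-1-\frac32\tau^2$ and $-1-\tau^2$, up to $O(\tau^4)$. So the ground projection tends to $p_2$. By Theorem 1 and Corollary 2(b), $\operatorname{ri}F\subset\Delta$.

No line $u_*+\tau v$ has a limit projection $q<p$ such that $W(q)$ meets $\operatorname{ri}F$. Indeed, such a line would have $F\subset G(u_*)$, which forces $u_*=(s,0,0)$ with $s\ge0$. There are two cases.

- If $s=0$, then $q=P(v)$ and $F\subset G(v)$, so $q\ge p$.
- If $s>0$, then $q=p_1$ for $v_3>0$, and $q=p$ for $v_2=v_3=0$. In all other cases $q=p_3$.

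**Example 3: sharpness of Corollary 2(c).** Take the two matrices $H_1,H_2$ of Example 1, extended by zero to $\mathbb C^3\oplus\mathbb C^{n-2}$. Add the $n-2$ coordinate projections of the second summand as further observables.

The points of $W$ are $(sy,s_1,\dots,s_{n-2})$, where $y$ lies in the unit disc, $s_j\ge0$, and $s=1-\sum s_j\ge0$. For $s>0$, the rank at such a point is the planar rank at $y$ plus the number of positive $s_j$. So (ii) fails whenever $y=y_0$ and $s>0$. Hence $\dim\Delta=n-2$.

For $n\ge3$, the discontinuity $(y_0,0,\dots,0)$ has the two inner normals $(0,0,1,0,\dots,0)$ and $(1,0,-1,\dots,-1)$. So the planar fact that discontinuities occur only at smooth boundary points does not extend to $n\ge3$.
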